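\documentclass[reqno,11pt,letterpaper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\e}{\mathrm{e}}
\newcommand{\ov}{\overline}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}

\title[Pathwise global smoothing for the 2D NLS]
{A pathwise proof of the almost sure global smoothing for the 2D NLS}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of a theorem of Sun and Tzvetkov: for Gaussian data with
covariance $(1-\Delta)^{-s}$, $s>2$, the nonlinear part of the solution of the
defocusing cubic NLS on $\T^2$ gains almost half a derivative for all times,
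with polynomial bounds. The argument is deterministic and applies whenever the
Fourier coefficients of the datum do not concentrate on lines. It needs neither
quasi-invariance nor a probabilistic local theory.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Smoothing for the periodic NLS}
This article concerns the defocusing cubic Schr\"odinger equation on
$\T^2=(\R/2\pi\Z)^2$,
\begin{equation}\label{NLS}
 i\partial_tu+\Delta u=|u|^2u,\qquad u|_{t=0}=\phi .
\end{equation}
Its solutions conserve
\[
 \int_{\T^2}|u|^2\,dx\qquad\text{and}\qquad
 \int_{\T^2}\Big(\frac12|\nabla u|^2+\frac14|u|^4\Big)dx,
\]
and by Bourgain \cite{Bo93} every $\phi\in H^1$ generates a global solution,
continuous and bounded in $H^1$. Define the nonlinear part $w$ of this solution
by
\begin{equation}\label{defw}
 u(t)=\e^{-ict}\big(\e^{it\Delta}\phi+w(t)\big),\qquad
 c:=\frac1{2\pi^2}\int_{\T^2}|\phi|^2\,dx .
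\end{equation}
One speaks of nonlinear smoothing when $w(t)$ is more regular than $\phi$.

On the circle, Erdo\u{g}an and Tzirakis \cite{ET} proved such a gain for all
data of positive Sobolev regularity; see \cite{McC} for higher powers. On $\T^2$
there is an obstruction. Sun and Tzvetkov \cite[Proposition 1.1]{ST} exhibit a
bounded sequence in $H^\sigma$ along which the cubic term of the Picard
expansion of $w$ is unbounded in every higher Sobolev space.

\subsection{Smoothing for Gaussian initial data}
Let $\mu_s$ be the law of
\begin{equation}\label{data}
 \phi^\omega(x)=\sum_{k\in\Z^2}\frac{g_k(\omega)}{\langle k\rangle^s}\,
 \e^{ik\cdot x},\qquad \langle k\rangle=(1+|k|^2)^{1/2},
\end{equation}
where the $g_k$ are independent standard complex Gaussians. Almost surely,
$\phi^\omega$ belongs to $H^\sigma$ exactly when $\sigma<s-1$. Our purpose is to
give a simple proof of the main result of Sun and Tzvetkov
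\cite[Theorem 1.2]{ST}, which we state with an explicit rate of growth.

\begin{thm}\label{thm:random}
Let $s>2$. For $\mu_s$-almost every $\phi$ and every $s_1<s-\frac12$, the
function $w$ in \eqref{defw} belongs to $C(\R;H^{s_1}(\T^2))$, and
\[
 \|w(t)\|_{H^{s_1}}\le C(\phi,s,s_1)\,(1+|t|)^{4(s-1)},\qquad t\in\R .
\]
\end{thm}

\begin{rem}
For short times, the smoothing comes from Bourgain's probabilistic local theory
\cite{Bo96}; see \cite{CLS,OW}, and \cite{EM} for the quintic equation. The
proof in \cite{ST} restarts that theory on consecutive time intervals, and so
has to control the law of $u(t)$. Most of \cite{ST} is devoted to the
quantitative quasi-invariance of $\mu_s$ that provides this control. Tolomeo and
Visciglia \cite{TV} reach a similar quasi-invariance statement by another
method. We neither use nor reprove these results.
\end{rem}

\subsection{A deterministic criterion}
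We deduce Theorem \ref{thm:random} from a statement about a single solution.
Throughout, $f=\sum_k\widehat f(k)\e^{ik\cdot x}$, and $D$ ranges over the
affine lines of $\R^2$.

\begin{thm}\label{thm:det}
Let $\sigma>1$, and let $\phi\in H^\sigma(\T^2)$ satisfy
\begin{equation}\label{lines}
 \sup_D\sum_{k\in D\cap\Z^2}\langle k\rangle^{2\sigma+1}|\widehat\phi(k)|^2
 <\infty .
\end{equation}
Then, for every $s_1<\sigma+\frac12$, we have $w\in C(\R;H^{s_1}(\T^2))$ and
\[
 \|w(t)\|_{H^{s_1}}\le C(\phi,\sigma,s_1)\,(1+|t|)^{4\sigma},\qquad t\in\R .
\]
\end{thm}

\begin{rem}
To verify \eqref{lines} for the series \eqref{data}, we only need
$|g_k|\lesssim_\varepsilon\langle k\rangle^\varepsilon$ for all $\varepsilon>0$.
Independence plays no role. By contrast, the high frequencies of the data in
\cite[Proposition 1.1]{ST} all lie on one line.
\end{rem}

\begin{rem}
The proof also covers the nonlinearities $|u|^{2m-2}u$, for which global
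smoothing is anticipated in \cite[Remark 1.4]{ST}; see
Section \ref{sec:powers}. It requires finite energy, and we do not address the
range $1<s\le2$.
\end{rem}

The proof has two parts. First, after a small explicit correction, each dyadic
block of $\e^{ict}u$ solves the linear Schr\"odinger equation with potential
$V=2|u|^2-c$, up to an error that gains almost half a derivative. Since $V$ is
real, the errors simply add up in time. Second, since $V$ has mean zero,
Bessel's inequality in time bounds its effect on a free wave by the $\ell^2$
mass of that wave on a single line. This bound holds for every mean-zero
potential in $L^2_tH^\sigma_x$, however it depends on $\phi$. We can therefore
apply it once, on the whole time interval, and the law of $u(t)$ never enters.
Apart from the conservation laws and textbook analysis, the only input is the
linear $L^4$ Strichartz estimate \eqref{L4}.

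The individual tools have well-known origins. The first part combines Bony's
paralinearization \cite{Bony} with a normal form in the sense of Shatah
\cite{Sh}, as is customary in paradifferential work on NLS on tori
\cite{FMa,FMo}. Polynomial bounds on Sobolev norms, which we recover on the way,
go back to Bourgain \cite{BoG} and Staffilani \cite{St}; Planchon, Tzvetkov and
Visciglia \cite{PTV} derive such bounds from linear Strichartz estimates.
Counting resonant frequencies on a line is already part of \cite{Bo96}. Closest
to our decomposition is the work of Luo \cite{Luo}. In a local probabilistic
theory, he separates a mean-zero coefficient from the conjugate term, and counts
the high frequencies for a fixed frequency of that coefficient. What we add is
the pathwise form of this count and its use, in place of quasi-invariance, to
reach all times.

\section{Gauge transform and the key estimates}\label{sec:key}

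\subsection{Notation}
We work on $[0,T]$ with $T\ge1$, and write $L^q_TX=L^q([0,T];X)$ and
$\|\cdot\|_p=\|\cdot\|_{L^p(\T^2)}$. The H\"older norm $\|\cdot\|_{C^\gamma}$
includes the supremum norm. Implicit constants may depend on $\phi$ and on the
exponents, but never on $t$, $T$ or the frequency scales.

Fix a smooth radial $\chi:\R^2\to[0,1]$, equal to $1$ for $|\xi|\le1$ and to $0$
for $|\xi|\ge2$. For $M>0$, let $S_M$ be the Fourier multiplier with symbol
$\chi(k/M)$. Set $P_1=S_1$ and $P_N=S_N-S_{N/2}$ for dyadic $N\ge2$. These
operators commute with complex conjugation. For $N\ge2$, the symbol of $P_N$
vanishes outside $N/2<|k|<2N$.

\subsection{The gauged equation}
Put
\[
 L=i\partial_t+\Delta,\qquad v=\e^{ict}u,\qquad v_N=P_Nv,\qquad V=2|v|^2-c .
\]
Then $w=v-\e^{it\Delta}\phi$ and
\[
 Lv=F(v),\qquad F(z):=(|z|^2-c)z .
\]
By conservation of mass, $V(t)$ has mean zero for every $t$. Let
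$f\in C([0,T];H^1)\cap C^1([0,T];H^{-1})$. Since $V$ is real,
$\frac{d}{dt}\|f\|_2^2=2\operatorname{Im}\int_{\T^2}\ov f\,(L-V)f\,dx$, and
therefore
\begin{equation}\label{energy}
 \|f\|_{L^\infty_TL^2}\le\|f(0)\|_2+\|(L-V)f\|_{L^1_TL^2}.
\end{equation}

The following two propositions are proved in Section \ref{sec:proofs}.

\begin{prop}[Normal form]\label{prop:nf}
Let $\phi\in H^1$, $0<\gamma<\frac12$ and $\rho\ge1$. For every dyadic $N\ge2$
there is a trigonometric polynomial $r_N$, with coefficients of class $C^1$ in
time, such that
\[
 \|r_N\|_{L^\infty_TL^2}+\|(L-V)(v_N-r_N)\|_{L^1_TL^2}
 \lesssim TN^{-\rho-\gamma}\|v\|_{L^\infty_TH^\rho}.
\]
\end{prop}

\begin{prop}[Line estimate]\label{prop:line}
Let $\sigma>1$, and let $W\in L^2_TH^\sigma$ have spatial mean zero for almost
every $t$. For every trigonometric polynomial $f$ and every $t\in[0,T]$,
\[
 \Big\|\int_0^t\e^{i(t-t')\Delta}\big(W(t')\e^{it'\Delta}f\big)dt'\Big\|_2
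 \le C_\sigma T^{\frac12}\|W\|_{L^2_TH^\sigma}
 \sup_D\Big(\sum_{k\in D\cap\Z^2}|\widehat f(k)|^2\Big)^{\frac12}.
\]
\end{prop}

\subsection{Polynomial bound for the solution}

\begin{cor}\label{cor:growth}
If $\phi\in H^\sigma$ with $\sigma>1$, then
$\|v\|_{L^\infty_TH^\sigma}\lesssim T^{2\sigma-1}$.
\end{cor}

\begin{proof}
By \eqref{energy} with $f=v_N-r_N$ and Proposition \ref{prop:nf},
\[
 \|v_N\|_{L^\infty_TL^2}\lesssim\|P_N\phi\|_2
 +TN^{-\rho-\gamma}\|v\|_{L^\infty_TH^\rho},\qquad N\ge2,
\]
while $\|v_1\|_2\le\|\phi\|_2$. Suppose that $1\le\rho<\rho'\le\sigma$ and
$\rho'-\rho<\frac12$. Take $\gamma\in(\rho'-\rho,\frac12)$, multiply by
$N^{\rho'}$ and sum the squares. This gives
\[
 \|v\|_{L^\infty_TH^{\rho'}}\lesssim1+T\|v\|_{L^\infty_TH^\rho}.
\]
We have $\|v\|_{L^\infty_TH^1}\lesssim1$, and we can go from $1$ to $\sigma$ in
$\lfloor2\sigma\rfloor-1$ equal steps of length less than $\frac12$. Each step
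costs a factor $T$.
\end{proof}

\section{Preliminary estimates}

Fix $0<\gamma<\frac12$. We use Bourgain's Strichartz estimate \cite{Bo93}: for
every $\varepsilon>0$,
\begin{equation}\label{L4}
 \|\e^{it\Delta}f\|_{L^4([0,1]\times\T^2)}
 \le C_\varepsilon\|f\|_{H^\varepsilon}.
\end{equation}
The next bound is a by-product of the usual construction of $H^1$ solutions
(compare \cite{BGT}), which we recall.

\begin{lem}\label{lem:holder}
Let $\phi\in H^1$ and $B(t):=1+\|v(t)\|_{C^\gamma}$. Then
$\int_0^TB(t)^4\,dt\lesssim T$.
\end{lem}

\begin{proof}
For $0<\tau\le1$, let $Y=C([0,\tau];H^1)\cap L^4([0,\tau];C^\gamma)$. If
$\varepsilon<\frac12-\gamma$, then $W^{1-\varepsilon,4}\subset C^\gamma$, so
\eqref{L4} gives $\|\e^{it\Delta}f\|_Y\lesssim\|f\|_{H^1}$. By Minkowski's
inequality, the Leibniz rule and H\"older's inequality,
\[
 \Big\|\int_0^t\e^{i(t-t')\Delta}(u_1\ov{u_2}u_3)\,dt'\Big\|_Y
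 \lesssim\|u_1\ov{u_2}u_3\|_{L^1([0,\tau];H^1)}
 \lesssim\tau^{\frac12}\prod_{j=1}^3\|u_j\|_Y .
\]
The contraction principle thus produces the solution on $[0,\tau]$, with
$\|u\|_Y\lesssim\|\phi\|_{H^1}$, where $\tau$ depends only on an upper bound for
$\|\phi\|_{H^1}$. By the conservation laws, the same $\tau$ and the same bound
serve on every interval $[j\tau,(j+1)\tau]$. Summing over $O(T)$ such intervals
proves the lemma.
\end{proof}

\begin{lem}\label{lem:kernel}
The operators $S_M$ are uniformly bounded on $L^\infty$ and on $C^\gamma$.
Moreover,
\begin{align}
 \|a-S_Ma\|_\infty+M^{-1}\|\nabla S_Ma\|_\infty
 &\lesssim M^{-\gamma}\|a\|_{C^\gamma},\label{approx}\\
 \|P_N(af)-aP_Nf\|_2&\lesssim N^{-\gamma}\|a\|_{C^\gamma}\|f\|_2.\label{comm}
\end{align}
\end{lem}

\begin{proof}
We have $S_Mf(x)=\int_{\R^2}K(y)f(x-y/M)\,dy$ for a Schwartz function $K$ of
integral $1$, which gives the first assertion. Let $d(x,y)=a(x-y/M)-a(x)$, so
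that $|d|\le M^{-\gamma}|y|^\gamma\|a\|_{C^\gamma}$. The two estimates follow
from
\begin{gather*}
 S_Ma-a=\int K(y)\,d(x,y)\,dy,\qquad
 \nabla S_Ma=M\int\nabla K(y)\,d(x,y)\,dy,\\
 S_M(af)-aS_Mf=\int K(y)\,d(x,y)f(x-y/M)\,dy
\end{gather*}
and Minkowski's inequality.
\end{proof}

\section{The normal form and the line estimate}\label{sec:proofs}

\subsection{The normal form}

\begin{proof}[Proof of Proposition \ref{prop:nf}]
Split $v$ into low and high frequencies,
\[
 \ell=S_{N/16}v,\qquad h=v-\ell,
\]
and define
\[
 q=\ell^2,\qquad b=\tfrac12\Delta^{-1}\ov{v_N},\qquad r_N=qb .
\]
The Fourier coefficients of $v$ are $C^1$ in time, hence so are those of $r_N$.
We have $\|h\|_2\lesssim N^{-\rho}\|v\|_{H^\rho}$. By Lemma \ref{lem:holder}, it
is therefore enough to prove, at each time, that
\begin{equation}\label{goal}
 \|r_N\|_2\lesssim N^{-1}\|h\|_2,\qquad
 \|(L-V)(v_N-r_N)\|_2\lesssim N^{-\gamma}B^4\|h\|_2 .
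\end{equation}

\smallskip\noindent
$\bullet$ {\bf Step 1: The equation for $v_N$.}
Since $v^2\ov v-\ell^2\ov\ell=(2v-h)h\ov v+\ell^2\ov h$, we have
\begin{equation}\label{identity}
 F(v)=F(\ell)+Vh+q\ov h-\ov vh^2 .
\end{equation}
The frequencies of $\ell$ and $F(\ell)$ are at most $3N/8$ in size, so
$P_NF(\ell)=0$ and $P_Nh=v_N$. Lemma \ref{lem:kernel} gives
\begin{equation}\label{coeff}
 \|V\|_{C^\gamma}+\|q\|_{C^\gamma}\lesssim B^2,\qquad
 \|\ov vh^2\|_2\lesssim N^{-\gamma}B^2\|h\|_2 .
\end{equation}
Apply $P_N$ to \eqref{identity}, and use \eqref{comm} to move it past $V$ and
$q$. Since $Lv_N=P_NF(v)$, we obtain
\begin{equation}\label{para}
 \|(L-V)v_N-q\ov{v_N}\|_2\lesssim N^{-\gamma}B^2\|h\|_2 .
\end{equation}
In particular, $\|Lv_N\|_2\lesssim B^2\|h\|_2$.

\smallskip\noindent
$\bullet$ {\bf Step 2: Removing the conjugate term.}
We claim that
\begin{equation}\label{qbounds}
 \|q\|_\infty\lesssim N,\qquad
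 \|\nabla q\|_\infty\lesssim N^{1-\gamma}B^2,\qquad
 \|Lq\|_\infty\lesssim N^{2-\gamma}B^4 .
\end{equation}
For the first bound, Cauchy--Schwarz gives
$\|\ell\|_\infty^2\lesssim\|v\|_{H^1}^2\sum_{|k|\le N}\langle k\rangle^{-2}
\lesssim\log N$. For the other two, write $\nabla q=2\ell\nabla\ell$ and
$Lq=2\ell L\ell+2\nabla\ell\cdot\nabla\ell$, and use
\[
 \|\ell\|_\infty\lesssim B,\qquad
 \|\nabla\ell\|_\infty\lesssim N^{1-\gamma}B,\qquad
 \|L\ell\|_\infty=\|S_{N/16}F(v)\|_\infty\lesssim B^3 .
\]

Since $v_N=P_Nh$ has frequencies of size $N$,
\[
 \|b\|_2\lesssim N^{-2}\|h\|_2,\qquad\|\nabla b\|_2\lesssim N^{-1}\|h\|_2 .
\]
The first half of \eqref{goal} follows. Next,
$L\ov{v_N}=2\Delta\ov{v_N}-\ov{Lv_N}$, so that
$Lb=\ov{v_N}-\frac12\Delta^{-1}\ov{Lv_N}$. By the Leibniz rule,
\[
 (L-V)r_N-q\ov{v_N}
 =-\tfrac12q\,\Delta^{-1}\ov{Lv_N}-Vqb+(Lq)b+2\nabla q\cdot\nabla b .
\]
By Step 1, the first two terms on the right are $O(N^{-2}B^4\|h\|_2)$ in $L^2$.
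By \eqref{qbounds}, the last two are $O(N^{-\gamma}B^4\|h\|_2)$. Together with
\eqref{para}, this proves the second half of \eqref{goal}.
\end{proof}

\subsection{The line estimate}

\begin{proof}[Proof of Proposition \ref{prop:line}]
Let $\Lambda$ denote the supremum over lines in the statement, and write
$W=\sum_{p\ne0}W_p(t)\e^{ip\cdot x}$. Fix $t\in[0,T]$. The mode $p$ contributes
to the integral the function
\[
 I_p=\e^{it\Delta}\sum_k\alpha_p\big(|k+p|^2-|k|^2\big)\widehat f(k)\,
 \e^{i(k+p)\cdot x},\qquad
 \alpha_p(j):=\int_0^tW_p(t')\e^{ijt'}dt' .
\]
Since $p\ne0$, for each $j\in\Z$ the equation $|k+p|^2-|k|^2=j$, that is
$2k\cdot p=j-|p|^2$, confines $k$ to a line. Hence
\[
 \|I_p\|_2^2\lesssim\Lambda^2\sum_{j\in\Z}|\alpha_p(j)|^2
 \lesssim\Lambda^2\,T\,\|W_p\|_{L^2(0,T)}^2 .
\]
For the last inequality, cut $[0,t]$ into $O(T)$ intervals of length at most
$2\pi$, and use Cauchy--Schwarz and then Bessel's inequality on each of them.
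Finally,
\[
 \sum_p\|W_p\|_{L^2(0,T)}
 \lesssim\Big(\sum_p\langle p\rangle^{-2\sigma}\Big)^{\frac12}
 \|W\|_{L^2_TH^\sigma},
\]
and the series on the right converges because $\sigma>1$.
\end{proof}

\section{Smoothing for all times}

\subsection{The cubic equation}

\begin{proof}[Proof of Theorem \ref{thm:det}]
Replacing $u(t)$ by $\ov{u(-t)}$ preserves the equation and the hypotheses, and
replaces $w(t)$ by $\ov{w(-t)}$. It thus suffices to work on $[0,T]$. Choose
$\gamma\in(0,\frac12)$ with $s_1<\sigma+\gamma$. For dyadic $N\ge2$, set
\[
 z_N=\e^{it\Delta}P_N\phi,\qquad
 y_N=-i\int_0^t\e^{i(t-t')\Delta}(Vz_N)(t')\,dt',
\]
so that $Lz_N=0$ and $Ly_N=Vz_N$. Since $H^\sigma$ is an algebra,
Corollary \ref{cor:growth} gives
$\|V\|_{L^\infty_TH^\sigma}\lesssim T^{4\sigma-2}$. As $V$ is also continuous
with values in $L^2$, the function $y_N$ has the regularity required in
\eqref{energy}. Proposition \ref{prop:line} and \eqref{lines} yield
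\begin{equation}\label{ybound}
 \|y_N\|_{L^\infty_TL^2}\lesssim T^{4\sigma-1}N^{-\sigma-\frac12}.
\end{equation}

The function $f=v_N-r_N-z_N-y_N$ satisfies
\[
 (L-V)f=(L-V)(v_N-r_N)+Vy_N,\qquad f(0)=-r_N(0),
\]
and $P_Nw=f+r_N+y_N$. By Lemma \ref{lem:holder},
$\|V\|_{L^1_TL^\infty}\lesssim T$. Hence \eqref{energy} and
Proposition \ref{prop:nf} give
\[
 \|P_Nw\|_{L^\infty_TL^2}
 \lesssim TN^{-\sigma-\gamma}\|v\|_{L^\infty_TH^\sigma}
 +T\|y_N\|_{L^\infty_TL^2}
 \lesssim T^{4\sigma}N^{-\sigma-\gamma},
\]
where the last step uses Corollary \ref{cor:growth} and \eqref{ybound}. Also
$\|P_1w\|_2\le2\|\phi\|_2$. Each $P_Nw$ is continuous with values in $H^{s_1}$,
and $s_1<\sigma+\gamma$. Therefore $w=\sum_NP_Nw$ converges in
$C([0,T];H^{s_1})$, with norm $O(T^{4\sigma})$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:random}]
For each $\varepsilon>0$, the series
$\sum_k\mathbb P(|g_k|>\langle k\rangle^\varepsilon)$ converges. By the
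Borel--Cantelli lemma, applied to rational $\varepsilon$, almost every $\omega$
satisfies $\sup_k\langle k\rangle^{-\varepsilon}|g_k(\omega)|<\infty$ for all
$\varepsilon>0$. Fix such an $\omega$ and let $\phi=\phi^\omega$.

Given $s_1<s-\frac12$, choose $\sigma\in(1,s-1)$ with $s_1<\sigma+\frac12$, and
take $\varepsilon=\frac12(s-1-\sigma)$. Then
$|\widehat\phi(k)|\lesssim\langle k\rangle^{-\sigma-1-\varepsilon}$, so
$\phi\in H^\sigma$. On any line $D$, one of the two coordinates is injective.
Thus, uniformly in $D$,
\[
 \sum_{k\in D\cap\Z^2}\langle k\rangle^{2\sigma+1}|\widehat\phi(k)|^2
 \lesssim\sum_{j\in\Z}\langle j\rangle^{-1-2\varepsilon}<\infty .
\]
Theorem \ref{thm:det} applies, and $4\sigma<4(s-1)$.
\end{proof}

\subsection{Higher powers}\label{sec:powers}
We close with an extension that is not needed for the results above.

\begin{prop}
Let $m\ge2$ be an integer. Replace the nonlinearity in \eqref{NLS} by
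$|u|^{2m-2}u$, and the phase $ct$ in \eqref{defw} by $\int_0^tc(t')\,dt'$, where
\[
 c(t)=\frac m{(2\pi)^2}\int_{\T^2}|u(t)|^{2m-2}\,dx .
\]
Then Theorems \ref{thm:random} and \ref{thm:det} hold, with the exponents of
$1+|t|$ multiplied by $m-1$.
\end{prop}

\begin{proof}
We check each place where the form of the nonlinearity was used. Summing
$\|P_Nf\|_\infty\lesssim\min(\|f\|_{H^1},N^{-\gamma}\|f\|_{C^\gamma})$ over $N$
gives
\[
 \|f\|_\infty\lesssim\|f\|_{H^1}^{1-\theta}\|f\|_{C^\gamma}^\theta,
 \qquad0<\theta\le1 .
\]
Hence $Y\subset L^{4m-4}([0,\tau];L^\infty)$, and the proof of
Lemma \ref{lem:holder} applies with $2m-1$ factors. The same inequality shows
that every fixed power of $\|v(t)\|_\infty$ is $O(B(t))$. By Sobolev embedding,
$c$ is bounded and continuous.

Now $F(z)=(|z|^{2m-2}-c)z$, and we take
\[
 V=m|v|^{2m-2}-c,\qquad\ell=S_{N/(8m)}v,\qquad q=(m-1)|\ell|^{2m-4}\ell^2 .
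\]
Then $V$ is real with mean zero, and $P_N\ell=P_NF(\ell)=0$. By Taylor's
formula, \eqref{identity} holds with $\ov vh^2$ replaced by a term of size
$O\big((|v|+|\ell|)^{2m-3}|h|^2\big)$, and \eqref{coeff} remains true. So does
\eqref{qbounds}, by the chain rule and the bounds
\[
 \|\ell\|_\infty^2\lesssim\log N,\qquad
 N\|\nabla\ell\|_\infty+\|\Delta\ell\|_\infty+\|\partial_t\ell\|_\infty
 \lesssim N^{2-\gamma}B .
\]
The latter comes from \eqref{approx}, Bernstein's inequality and
$\|L\ell\|_\infty\lesssim B$. Proposition \ref{prop:nf} and
Corollary \ref{cor:growth} follow as before. Finally,
$\|V\|_{L^\infty_TH^\sigma}\lesssim T^{(2m-2)(2\sigma-1)}$, so the proof of
Theorem \ref{thm:det} gives the exponent
$(2m-2)(2\sigma-1)+2\le4(m-1)\sigma$.
\end{proof}

\end{document}
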